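\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Mtrop}{M_{g,n}^{trop}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\DR}{DR}

\title{A short proof of the structure theorem for\\ tropical double ramification loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

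\begin{document}
\maketitle

\begin{abstract}
Ulirsch and Zakharov attach two subsets of $\Mtrop$ to a ramification profile, one defined by principal divisors and the other by finite effective covers of a tree. Their main theorem says that both are polyhedral, that the first has maximal cones of all codimensions from $0$ to $g$, and that the second has codimension $g$. We give a short self-contained proof. It rests on a bound for slopes, a pigeonhole argument on the target tree, and one explicit family of graphs. It uses neither admissible covers nor the Cools--Draisma theorem on gonality loci, and it involves no induction on the genus or the profile.
\end{abstract}

\section{Introduction}

\subsection{Principal divisors and covers of a tree}

Throughout, we fix $g\geq 1$, $n\geq 2$, and a vector $a=(a_1,\ldots,a_n)$ of non-zero integers with sum zero. Its \emph{degree} $d$ is the sum of its positive entries.

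On a smooth algebraic curve, the divisor $\sum a_ip_i$ is principal exactly when it is the difference of the fibers over $0$ and $\infty$ of a map to $\mathbb{P}^1$. On a tropical curve these two conditions are no longer equivalent, and so they define two subsets of the moduli space $\Mtrop$ of stable tropical curves of genus $g$ with legs $p_1,\ldots,p_n$.

\begin{definition}[{\cite[Definitions 4.1 and 5.1]{UZ}}]\label{def:loci}
Let $\Ga\in\Mtrop$.
\begin{enumerate}[(i)]
\item The curve $\Ga$ lies in the \emph{locus of principal divisors} $\PD_{g,a}$ if it carries a harmonic function with outgoing slope $-a_i$ along each leg $p_i$.
\item The curve $\Ga$ lies in the \emph{double ramification locus} $\DR_{g,a}$ if some tropical modification of $\Ga$ has a finite effective harmonic morphism to a metric tree with two legs $0$ and $\infty$, under which $p_i$ has degree $|a_i|$ and maps to $0$ if $a_i>0$ and to $\infty$ if $a_i<0$.
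\end{enumerate}
\end{definition}

\subsection{The structure theorem}

We give a new proof of the following theorem, the main result of \cite{UZ}. It is stated in Section~1.2 of that paper and proved there as Theorems 4.2 and 5.2. The terminology is recalled in Sections~\ref{sec:prelim} and~\ref{sec:moduli}.

\begin{maintheorem}[Ulirsch--Zakharov]\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item The set $\PD_{g,a}$ is linear in $\Mtrop$. If $d\geq 2$, it has a maximal cone of codimension $k$ for each $k=0,\ldots,g$.
\item The set $\DR_{g,a}$ is semilinear and is contained in $\PD_{g,a}$. Its dimension is $2g-3+n$, so its cones of largest dimension have codimension $g$ in $\Mtrop$.
\end{enumerate}
\end{maintheorem}

The hypothesis $d\geq 2$ in (i) excludes only $a=\pm(1,-1)$. It is not stated in \cite{UZ}, but it cannot be dropped (Remark~\ref{rem:statement}). In (ii) we allow $d=1$, which \cite[Theorem 5.2]{UZ} excludes. We do not address the conjecture, made in \cite{UZ}, that $\DR_{g,a}$ is pure-dimensional and connected in codimension one.

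The proof has three steps. First, the slopes of the function in Definition~\ref{def:loci}(i) are at most $d$, which makes $\PD_{g,a}$ linear. Second, if the target tree of a cover has more than $2g-3+n$ edges, then one of them can be contracted without losing any source curves. This makes $\DR_{g,a}$ semilinear of dimension at most $2g-3+n$. Third, a chain of $k$ bigons with slopes $1$ and $d-1$ gives a maximal cone of codimension $k$ in $\PD_{g,a}$. For $k=g$ no slope vanishes, so the function is itself a finite cover of the tree $\R$, and the same cone lies in $\DR_{g,a}$.

\subsection{Related work}

\subsubsection{The original proof}

In \cite{UZ}, the finiteness needed for (i) is proved by induction on the genus. For the upper bound in (ii), legs are added until the cover is unramified, and $\DR_{g,a}$ is obtained by projection from a larger moduli space. The lower bound starts from the theorem of Cools and Draisma \cite{CD} on the dimension of the $d$-gonal locus and continues with two inductions, one grafting trees and one merging legs. Each merge raises the genus by one, so this route, as written, does not reach the cases $g<2d-n$.

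Our main simplification is that Example~\ref{ex:chain} replaces the theorem of \cite{CD} and both of these inductions, for every $g$ and $a$, and also gives all the codimensions in (i). For the upper bound we work with effective covers directly, and the only operation we perform on them is edge contraction.

\subsubsection{Slopes and flows}

Bounds on the slopes of tropical rational functions go back to Gathmann and Kerber \cite[Lemma 1.8]{GK}. The description of $\PD_{g,a}$ by finitely many cones indexed by flows is well known from work on the Abel--Jacobi section and the logarithmic double ramification cycle \cite{AP,MR,HMPPS}. We include a short proof and claim no novelty for it. The inclusion $\DR_{g,a}\subseteq\PD_{g,a}$ is the linear equivalence of fibers from \cite[Proposition 4.2]{ABBR}, and we prove it as in \cite{UZ}.

\subsubsection{Covers of trees and of the line}

For graphs without legs or vertex genera, Cools and Draisma \cite[Section 3]{CD} bound the dimension of the gonality locus by pruning the target tree and counting its edges. Draisma and Vargas \cite{DV} derive this count from the Riemann--Hurwitz formula, and Lemma~\ref{lem:reduce} adapts the idea of their \emph{dimension formula}. Lemma~\ref{lem:contract} is the version for effective covers of a statement on unramified covers from \cite{CMR}; the use of Euler characteristics in its proof follows \cite[Section 2.4]{UZ}. Trivalent covers of the line, and the dimensions of their families, are studied by Cavalieri, Johnson, and Markwig \cite[Section 5.1]{CJM}, and our graph $G_g$ is one such cover. For finer results on spaces of covers of trees, see \cite{RB,V}.

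\section{Preliminaries}\label{sec:prelim}

The conventions are those of \cite{UZ}.

\subsection{Graphs}

A \emph{graph} $G$ is finite and connected. It may have loops, multiple edges, and legs, and each vertex $v$ has a genus $g(v)\geq 0$. An edge has two half-edges and a leg has one, and $\val(v)$ counts the half-edges at $v$. The set $E(G)$ of edges does not include the legs. The genus of $G$ is $g(G)=b_1(G)+\sum_v g(v)$, and a \emph{tree} is a graph of genus zero. Put $\chi(v)=2-2g(v)-\val(v)$. Counting half-edges gives
\begin{equation}\label{eq:chi}
\sum_{v}\chi(v)=2-2g(G)-\#\{\text{legs of }G\}.
\end{equation}
The graph is \emph{stable} if $\chi(v)<0$ for all $v$.

\emph{Contracting} an edge removes it and merges its endpoints, adding their genera; for a loop, it raises the genus of the endpoint by one. We write $G/S$ for the result of contracting a set $S$ of edges. Contraction preserves $g(G)$, and $\chi$ is additive: its value at a vertex of $G/S$ is the sum of its values at the vertices merged there.

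\subsection{Tropical curves}

Given lengths $\ell\in\R_{\geq 0}^{E(G)}$, contract the edges of length zero, and realize the other edges as intervals and the legs as half-lines. The resulting metric space, with its vertex genera and labelled legs, is the \emph{tropical curve} $(G,\ell)$. When all lengths are positive, we call $G$ a \emph{model} of it. A curve is \emph{stable} if it has a stable model. A \emph{tropical modification} attaches finitely many compact metric trees, each at one point.

A curve $(G,\ell)$ of genus $g$ with $n$ legs is a modification of a unique stable curve, which we denote by $[G,\ell]$. It is computed with two moves.
\begin{itemize}
\item[(M1)] Delete a vertex of genus $0$ and valency $1$, together with its edge.
\item[(M2)] Erase a vertex of genus $0$ and valency $2$. This either joins two edges into one, adding their lengths, or absorbs an edge into a leg.
\end{itemize}
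The first move removes an attached segment, possibly of length zero, and the second does not change the metric space. So neither changes $[G,\ell]$, even when some lengths vanish. Applying them as long as possible gives a stable graph $G_{st}$ and an integral linear map $\ell\mapsto\ell_{st}$ with
\begin{equation}\label{eq:st}
[G,\ell]=[G_{st},\ell_{st}]\qquad\text{for all }\ell\in\R_{\geq 0}^{E(G)}.
\end{equation}

\subsection{Harmonic functions and harmonic morphisms}

A continuous piecewise linear function with integer slopes on a tropical curve is \emph{harmonic} if its outgoing slopes add up to zero at every point. It is then linear on each edge and leg of any model.

A \emph{finite harmonic morphism} $\ph\colon G\to T$ to a tree sends vertices to vertices, edges to edges, and legs to legs, preserving incidence. It also assigns a positive integer \emph{degree} $d_\ph$ to each vertex, edge, and leg of $G$. We require that, for each vertex $x$ of $G$ and each half-edge $h$ at $\ph(x)$, the degrees of the half-edges at $x$ lying over $h$ add up to $d_\ph(x)$. Hence $\val(x)\geq\val(\ph(x))$, and all fibers of $\ph$ have the same total degree. The morphism is \emph{effective} if
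\[
\Ram_\ph(x):=d_\ph(x)\,\chi(\ph(x))-\chi(x)\geq 0
\]
at every vertex $x$. A finite effective harmonic morphism of tropical curves is a map that is given by such a $\ph$ on suitable models and stretches each edge and leg by its degree.

\section{The moduli space and its semilinear subsets}\label{sec:moduli}

For each stable graph $G$ of genus $g$ with legs $p_1,\ldots,p_n$, the cone $M_G=\R_{\geq 0}^{E(G)}$ maps to $\Mtrop$ by $\ell\mapsto[G,\ell]$, and $\Mtrop$ is glued from these finitely many cones \cite{ACP}. The maximal ones have dimension $3g-3+n$ and come from the trivalent graphs with all vertex genera zero. The interior of a maximal cone, modulo the finite group $\Aut(G)$, is open in $\Mtrop$.

A subset of $\Mtrop$ is \emph{semilinear} if its preimage in each $M_G$ is a finite union of closed rational polyhedral cones. Its \emph{dimension} is the largest dimension of such a cone. It is \emph{linear} if these cones can be taken to be intersections of $M_G$ with rational linear subspaces, forming an $\Aut(G)$-invariant family. A semilinear set is a subcomplex of some subdivision of $\Mtrop$. Whichever subdivision is chosen, it has a maximal cone of dimension $m$ exactly when its local dimension at some point is $m$.

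\begin{lemma}\label{lem:image}
The image in $\Mtrop$ of a closed rational polyhedral cone $C\subseteq M_G$ is semilinear of dimension $\dim C$.
\end{lemma}

\begin{proof}
Points of $M_G$ and $M_H$ give the same curve exactly when they correspond under an isomorphism $G/S\simeq H/S'$. There are finitely many such isomorphisms, and each identifies a face $F$ of $M_G$ with a face of $M_H$ by matching coordinates. So the preimage in $M_H$ of the image of $C$ is a finite union of copies of cones $C\cap F$. For $H=G$, one of them is $C$.
\end{proof}

\section{The locus of principal divisors}

In this section we prove Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:slopes}
If $f$ is a harmonic function with outgoing slope $-a_i$ along each leg $p_i$, then all slopes of $f$ have absolute value at most $d$.
\end{lemma}

\begin{proof}
Suppose that $f$ increases along an edge $e$ starting at $u$. Add up the outgoing slopes at all vertices of $U=\{w: f(w)\leq f(u)\}$; the total is zero. Edges with both ends in $U$ contribute zero, and the legs contribute at least $-d$. Every edge leaving $U$ contributes a positive amount, and $e$ is one of them. So the slope on $e$ is at most $d$.
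\end{proof}

Let $G$ be a stable graph of genus $g$ with legs $p_1,\ldots,p_n$. A \emph{flow} on $G$ is an integer function $s$ on the half-edges which has opposite values on the two halves of each edge, has value $-a_i$ on $p_i$, and sums to zero at each vertex. For an oriented edge $e$, let $s(e)$ be the value on its first half. Define the rational subspace
\[
L_s=\Big\{\ell\in\R^{E(G)}:\ \sum_{e\in\gamma}s(e)\ell(e)=0\text{ for every oriented cycle }\gamma\Big\}.
\]

\begin{theorem}\label{thm:PD}
The preimage of $\PD_{g,a}$ in $M_G$ is the union of the cones $L_s\cap M_G$, where $s$ runs over a finite $\Aut(G)$-invariant set of flows. In particular, $\PD_{g,a}$ is linear.
\end{theorem}

\begin{proof}
Let $\ell\in M_G$, and let $S$ be its set of edges of length zero. Any flow $s$ on $G$ restricts to a flow on $G/S$. If $\ell\in L_s$, this restriction integrates to a well-defined harmonic function on $(G,\ell)$, so $[G,\ell]\in\PD_{g,a}$.

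Conversely, suppose that $[G,\ell]\in\PD_{g,a}$. The slopes of the harmonic function form a flow $s_0$ on $G/S$, and $|s_0|\leq d$ by Lemma~\ref{lem:slopes}. Extend $s_0$ to a flow $s$ on $G$ by restoring the edges of $S$ one at a time, in a fixed order. A loop gets the value zero. Any other edge gets the value that balances one endpoint, and this also balances the other. The new values are multiplied by zero in the cycle equations, so $\ell\in L_s$. The flow $s$ depends only on the pair $(S,s_0)$, and there are finitely many such pairs. We take these flows and their images under $\Aut(G)$.
\end{proof}

The following example completes the proof of Theorem~\ref{thm:main}(i).

\begin{example}[A chain of bigons]\label{ex:chain}
Relabel so that $a_1,\ldots,a_m$ are the positive entries of $a$, and let $0\leq k\leq g$. Take a horizontal line whose left and right ends are the legs $p_1$ and $p_n$. Going from left to right, and always at new points, do the following:
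\begin{enumerate}
\item attach the legs $p_2,\ldots,p_m$;
\item replace $k$ disjoint segments by bigons, that is, by pairs of parallel edges $e_j,e_j'$;
\item attach $g-k$ \emph{tails}, each an edge ending in a loop;
\item attach the legs $p_{m+1},\ldots,p_{n-1}$.
\end{enumerate}
The result is a trivalent graph $G_k$ of genus $g$ with all vertex genera zero. The picture shows the case $g=3$, $k=2$, $n=4$, $m=2$.
\begin{center}
\begin{tikzpicture}[thick]
\draw (-1.2,0) node[left]{$p_1$} -- node[below]{$a_1$} (0,0) -- node[below]{$d$} (1,0);
\draw (0,0) -- (-0.8,0.8) node[left]{$p_2$};
\draw (1,0) to[bend left=50] node[above]{$1$} (2.6,0);
\draw (1,0) to[bend right=50] node[below]{$d-1$} (2.6,0);
\draw (2.6,0) -- node[below]{$d$} (3.6,0);
\draw (3.6,0) to[bend left=50] node[above]{$1$} (5.2,0);
\draw (3.6,0) to[bend right=50] node[below]{$d-1$} (5.2,0);
\draw (5.2,0) -- node[below]{$d$} (6.3,0) -- node[below]{$d$} (7.4,0)
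      -- node[below]{$-a_4$} (8.6,0) node[right]{$p_4$};
\draw (6.3,0) -- node[right]{$0$} (6.3,0.7);
\draw (6.3,1) circle (0.3);
\node at (6.85,1.1) {$0$};
\draw (7.4,0) -- (8.2,0.8) node[right]{$p_3$};
\foreach \x in {0,1,2.6,3.6,5.2,6.3,7.4} \fill (\x,0) circle (0.8mm);
\fill (6.3,0.7) circle (0.8mm);
\end{tikzpicture}
\end{center}
Define a flow $s_k$, directed from left to right. It is zero on the tails, $1$ on each $e_j$, and $d-1$ on each $e_j'$. On any other edge it is the sum of the $a_i$ over the legs to the left of that edge. This sum is positive, and it equals $d$ between the positive and the negative legs. The equations of $L_{s_k}$ are
\[
\ell(e_j)=(d-1)\,\ell(e_j'),\qquad j=1,\ldots,k.
\]
So, for $d\geq 2$, the subspace $L_{s_k}$ has codimension $k$ and contains an interior point $\ell$ of $M_{G_k}$.

Every flow $s$ on $G_k$ carries a total of $d$ through each bigon, as we see by adding the vertex conditions on its left side. Hence $L_s$ imposes a non-trivial equation on the two lengths of each bigon, and has codimension at least $k$. By Theorem~\ref{thm:PD}, the local codimension of $\PD_{g,a}$ at $[G_k,\ell]$ is exactly $k$. Thus $\PD_{g,a}$ has a maximal cone of codimension $k$.
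\end{example}

\begin{remark}\label{rem:statement}
The case $g=1$, $n=2$, where the maximal cones are $M_{G_0}$ and $M_{G_1}$, explains two details of the statement.

For $a=(1,-1)$, no interior point of $M_{G_1}$ lies in $\PD_{1,a}$, since the two slopes on the bigon would be positive integers with sum $1$. The boundary of $M_{G_1}$ maps into the image of $M_{G_0}$. So $\PD_{1,a}$ equals this image and has no maximal cone of codimension one.

For $a=(3,-3)$, the locus meets the interior of $M_{G_1}$ in two rays, which $\Aut(G_1)$ exchanges. So the invariance in the definition of a linear subset must refer to the family of subspaces, and not to each member. This is also the property verified in the proof of \cite[Theorem 4.2]{UZ}.
\end{remark}

\section{The double ramification locus}

In this section we prove Theorem~\ref{thm:main}(ii). By a \emph{cover} we mean a finite effective harmonic morphism $\ph\colon G\to T$ from a graph of genus $g$ with legs $p_1,\ldots,p_n$ to a tree with legs $0$ and $\infty$, acting on the legs as in Definition~\ref{def:loci}(ii). Each fiber of a cover has total degree $d$.

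For $t\in\R_{\geq 0}^{E(T)}$, give each edge $e'$ of $G$ the length $\ell_t(e')=t(\ph(e'))/d_\ph(e')$, and put
\[
c_\ph(t)=[G,\ell_t],\qquad C_\ph=c_\ph\big(\R_{\geq 0}^{E(T)}\big)\subseteq\Mtrop.
\]
By definition, $\DR_{g,a}$ consists of the curves $c_\ph(t)$, where $\ph$ is a cover and all entries of $t$ are positive. The map $t\mapsto(\ell_t)_{st}$ is rational and linear, so by \eqref{eq:st} and Lemma~\ref{lem:image},
\begin{equation}\label{eq:cone}
C_\ph\text{ is semilinear of dimension at most }\#E(T).
\end{equation}

\subsection{Two lemmas on edge contractions}

\begin{lemma}\label{lem:contract}
Let $\ph\colon G\to T$ be a cover and let $e\in E(T)$. Contracting $e$ and all edges over it gives a cover $\ph/e$, and $c_{\ph/e}$ is the restriction of $c_\ph$ to the face $t(e)=0$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the endpoints of $e$, merged into a vertex $w$. Each connected component $K$ of the subgraph $\ph^{-1}(\{u,e,v\})$ becomes a vertex $x_K$ over $w$. Give $x_K$ the degree $d_K=\sum_{e'\in E(K)}d_\ph(e')$. By harmonicity,
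\[
d_K=\sum_{x\in K,\ \ph(x)=u}d_\ph(x)=\sum_{x\in K,\ \ph(x)=v}d_\ph(x).
\]
A half-edge at $w$ comes from $u$ or from $v$, and the total degree of its preimages at $x_K$ is the corresponding sum above. So $\ph/e$ is harmonic at $x_K$. Since $\chi$ is additive, summing over the vertices $x$ of $K$ gives
\[
\Ram_{\ph/e}(x_K)=d_K\big(\chi(u)+\chi(v)\big)-\sum_{x}\chi(x)=\sum_{x}\Ram_\ph(x)\geq 0.
\]
Nothing changes at the other vertices or on the legs, so $\ph/e$ is a cover. The last assertion holds because edges of length zero are contracted in forming $(G,\ell_t)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $\ph\colon G\to T$ is a cover with $\#E(T)>2g-3+n$, then $C_\ph=C_{\ph/e}$ for some $e\in E(T)$.
\end{lemma}

\begin{proof}
For a vertex $v$ of $T$, put $B(v)=\sum_{\ph(x)=v}\Ram_\ph(x)$. By \eqref{eq:chi}, the sum of $\chi$ is $0$ over the vertices of $T$ and $2-2g-n$ over those of $G$. Therefore
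\[
\sum_{v}\big(B(v)-\chi(v)\big)=(d-1)\sum_v\chi(v)-\sum_x\chi(x)=2g-2+n.
\]
The tree $T$ has more than $2g-2+n$ vertices, so some vertex $v$ satisfies $B(v)\leq\chi(v)$. Let $e$ be any edge at $v$. For each $x$ over $v$, effectivity gives $0\leq\Ram_\ph(x)\leq\chi(v)$, and hence
\begin{equation}\label{eq:small}
\chi(x)\geq\big(d_\ph(x)-1\big)\chi(v)\geq 0.
\end{equation}
So $v$ and all vertices over it have genus $0$ and valency $1$ or $2$.

Suppose that $\val(v)=1$. A vertex $x$ of valency $2$ over $v$ would have $\chi(x)=0$ and $d_\ph(x)\geq 2$, contradicting \eqref{eq:small}. So all vertices over $v$ have valency $1$, and (M1) deletes all edges over $e$. Thus $c_\ph(t)$ does not depend on $t(e)$.

Suppose that $\val(v)=2$, and let $h$ be the other edge or leg at $v$. Each $x$ over $v$ has one half-edge over $e$ and one over $h$, both of degree $d_\ph(x)$. Apply (M2) at every such $x$. If $h$ is a leg, the edges over $e$ are absorbed into legs, and $c_\ph(t)$ does not depend on $t(e)$. If $h$ is an edge, the joined edges have lengths $(t(e)+t(h))/d_\ph(x)$, so $c_\ph(t)$ depends on $t(e)$ and $t(h)$ only through their sum.

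In each case, every value of $c_\ph$ is attained on the face $t(e)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

\noindent\textbf{Semilinearity and the upper bound.} Applying Lemma~\ref{lem:contract} to the edges with $t(e)=0$, we see that $c_\ph(t)\in\DR_{g,a}$ for all $t\in\R_{\geq0}^{E(T)}$. So $\DR_{g,a}$ is the union of the sets $C_\ph$, and by Lemma~\ref{lem:reduce} it suffices to take covers with $\#E(T)\leq 2g-3+n$. There are finitely many of these, since each fiber has at most $d$ elements, all degrees are at most $d$, and all vertex genera are at most $g$. By \eqref{eq:cone}, the set $\DR_{g,a}$ is semilinear of dimension at most $2g-3+n$.

\medskip\noindent\textbf{The lower bound.} Let $d\geq 2$, and take $k=g$ in Example~\ref{ex:chain}. For each $\ell\in L_{s_g}$ with positive entries, the flow $s_g$ integrates to a harmonic function $f\colon(G_g,\ell)\to\R$. There are no tails, so no slope of $f$ is zero. View $\R$ as a tree whose negative end is the leg $0$ and whose positive end is the leg $\infty$. Subdivide it at the images of the vertices, and subdivide the source at the preimages of these points. Then $f$ is a finite harmonic morphism, whose degrees on edges and legs are the absolute values of its slopes, and it acts on the legs as required. It is effective, because $\chi=0$ at every vertex of the target and $\chi\leq 0$ at every vertex of the source. So $[G_g,\ell]\in\DR_{g,a}$, and
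\[
\dim\DR_{g,a}\geq\dim L_{s_g}=(3g-3+n)-g=2g-3+n.
\]

For $d=1$, contract the $g$ loops of $G_0$. This gives a stable graph $G$ with $2g-3+n$ edges and no cycles. Forgetting the vertex genera defines a cover of degree one, with ramification $2g(x)\geq 0$ at each vertex $x$. So all of $M_G$ maps into $\DR_{g,a}$, and the same bound holds.

\medskip\noindent\textbf{The inclusion in $\PD_{g,a}$.} Let $\Ga'$ be a modification of $\Ga$, and let $\tau\colon\Ga'\to\De$ be a morphism as in Definition~\ref{def:loci}(ii). The two legs of $\De$ and the path between them form a copy of $\R$, with the leg $0$ at the negative end. The retraction $r\colon\De\to\R$ onto this line is harmonic. The sum of the outgoing slopes of $r\circ\tau$ at a vertex $x$ is $d_\tau(x)$ times that of $r$ at $\tau(x)$. So $r\circ\tau$ is harmonic, and its slope along $p_i$ is $-a_i$. A harmonic function has slope zero on an edge ending in a vertex of valency one, so it remains harmonic as we remove the attached trees edge by edge. Hence $\Ga\in\PD_{g,a}$. \qed

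\begin{remark}
One may wish to require of a cover that its vertices of degree one have genus zero, as is done for hyperelliptic morphisms in \cite[Section 5.4]{UZ}. For $d\geq 2$ the same proof applies to the locus defined in this way. Indeed, the graph $G_g$ has all vertex genera zero, and Lemma~\ref{lem:contract} preserves the condition: if $d_K=1$, then $K$ is a single edge whose endpoints have degree one.
\end{remark}

\end{document}
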